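\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ohat{\widehat{\mathcal{O}}}
\newcommand\rhat{\widehat{\rho}}
\newcommand\Sbar{\overline{\Sigma}}
\newcommand\Ibar{\overline{I}}
\newcommand\mm{\mathfrak{m}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
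\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\sG{\mathscr{G}}
\newcommand\bM{\mathbf{M}}
\newcommand\bV{\mathbf{V}}
\newcommand\MTS{\mathbf{MTS}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}

\title{Mixed Hodge structures on cohomology jump ideals\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-projective or compact Kähler manifold, and let $\rho$ be the monodromy of an admissible variation of mixed Hodge structure on $X$. Lefèvre proved that the jump ideals $J_k^i(W)\subset\Ohat_\rho$ are sub-mixed Hodge structures when the coefficient system $W$ is also an admissible variation. We prove this for every semisimple local system $W$, with no Hodge structure on it, and for its tensor products with admissible variations. For a completely arbitrary $W$ we prove it for the reduced jump loci coming from the character variety. Examples show that neither restriction can be dropped. The monodromy at infinity need not be quasi-unipotent. The main step is a rigidity theorem that holds at every representation: when $W$ varies with fixed rank, the ideals in question take only finitely many values.
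\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a connected complex manifold, either quasi-projective or compact Kähler. Let $\pi=\pi_1(X,x)$ and let $G\subset GL_N(\CC)$ be a linear algebraic group. The cohomology jump loci in $\Hom(\pi,G)$ are known to be compatible with Hodge theory when both the point and the coefficients come from Hodge theory. This article is about removing the hypothesis on the coefficients.

\subsection{Jump loci}
Write $V_\rho$ for the local system of a representation $\rho$, and $h^i(-)$ for $\dim H^i(X,-)$. Every complex local system $W$ defines closed subschemes
\begin{equation}
\Sigma_k^i(W)=\left\{\rho\in\Hom(\pi,G)\ \big|\ h^i(V_\rho\otimes W)\geq k\right\}.
\end{equation}
We denote by $\Ohat_\rho$ the completed local ring of $\Hom(\pi,G)$ at $\rho$, and by $J_k^i(W)\subset\Ohat_\rho$ the ideal of $\Sigma_k^i(W)$. Replacing $V_\rho$ by its semisimplification gives the closed subset
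\begin{equation}
\label{eq:ss-locus}
\left\{\rho\in\Hom(\pi,G)\ \big|\ h^i(V_\rho^{\mathrm{ss}}\otimes W)\geq k\right\},
\end{equation}
which is the inverse image of the jump locus in the character variety. Let $I_k^i(W)\subset\Ohat_\rho$ be the radical ideal that defines it. If $V_\rho$ is irreducible then $I_k^i(W)$ is just the radical of $J_k^i(W)$, because irreducibility is an open condition.

In rank one these loci are finite unions of translated sub-tori. For constant coefficients on compact manifolds this goes back to Green--Lazarsfeld, Arapura \cite{Arapura} and Simpson \cite{Simpson93}. For general coefficients see \cite{Schnell,BSS,BudurWangAbsolute}, and see \cite{EsnaultKerz} for the Hodge property of the sub-tori in the arithmetic case. Much less is known in higher rank; see \cite{Tran} for recent work in rank two. For $X$ compact, $\rho$ irreducible and $W$ semisimple, Budur--Wang \cite[Theorem~1.4]{BudurWang} identify the germ of $\Sigma_k^i(W)$ with a cone.

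\subsection{Hodge theory}
Mixed Hodge structures (MHS) are complex in this article. We call $\rho$ a \emph{Hodge point} if $V_\rho$ underlies an admissible variation of mixed Hodge structure (VMHS) for which the Lie algebra $\mathfrak g$ of $G$ is a sub-MHS of $\End(V_{\rho,x})$. The condition on $\mathfrak g$ is empty for $GL_N$. Admissibility is taken in the wide sense of Definition~\ref{def:admissible}, which includes all polarizable complex variations of Hodge structure, whatever their monodromy at infinity.

A MHS on $\Ohat_\rho$ was constructed by Eyssidieux--Simpson \cite{EyssidieuxSimpson} for compact $X$, and then by Lefèvre \cite{Lefevre2,Lefevre3} and Bakker--Brunebarbe--Tsimerman \cite{BBT} for quasi-unipotent monodromy at infinity. Under that assumption, Lefèvre \cite{Lefevre} proved that $J_k^i(W)$ is a sub-MHS \emph{provided that $W$ is also an admissible VMHS}. Lerer \cite{Lerer} has a related result in the compact case. These proofs start from the MHS on $H^\bullet(X,V_\rho\otimes W)$, so they do not apply to other coefficients. The conclusion nevertheless survives.

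\begin{theorem}[{\S~\ref{section:proof}}]
\label{thm:hodge}
Let $\rho$ be a Hodge point.
\begin{enumerate}
\item For every semisimple local system $S$ and every admissible VMHS $W_0$, the ideals $J_k^i(S\otimes W_0)\subset\Ohat_\rho$ are sub-MHS.
\item For every local system $W$, the ideals $I_k^i(W)\subset\Ohat_\rho$ are sub-MHS. In particular, if $V_\rho$ is irreducible, the radical of $J_k^i(W)$ is a sub-MHS.
\end{enumerate}
\end{theorem}

The statement of \cite{Lefevre} corresponds to $S=\CC$ in (1). For arbitrary $W$ the ideal $J_k^i(W)$ need not be a sub-MHS, even in rank one, and at a reducible $\rho$ its radical need not be one either (\S~\ref{section:examples}). The theorem is analogous to the fact that a weakly special subvariety of a Shimura variety is special as soon as it contains a special point \cite{Moonen}.

Two points of scope should be stated. First, we use the MHS on $\Ohat_\rho$ that is compatible with the universal deformation, as in \cite{EyssidieuxSimpson,BBT}. It is constructed in \S~\ref{section:with-MHS} without quasi-unipotence, and we do not compare it with the $L_\infty$ construction of \cite{Lefevre2,Lefevre3}. Second, \cite{Lefevre} also allows algebraic and quasi-Kähler manifolds that are neither quasi-projective nor compact Kähler. These are not covered here, because we know no reference for all of Theorem~\ref{thm:input} in that generality.

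\subsection{Rigidity}
Theorem~\ref{thm:hodge} is deduced from a finiteness statement in which no Hodge structure appears.

\begin{theorem}[{\S~\ref{section:proof}}]
\label{thm:finite}
Let $\rho\in\Hom(\pi,G)$ be any representation, and fix $i$, $k$ and $r$.
\begin{enumerate}
\item Let $W_0$ be any local system. As $S$ runs through the semisimple local systems of rank $r$, the ideal $J_k^i(S\otimes W_0)\subset\Ohat_\rho$ takes finitely many values.
\item As $W$ runs through all local systems of rank $r$, the ideal $I_k^i(W)\subset\Ohat_\rho$ takes finitely many values.
\end{enumerate}
\end{theorem}

So a jump locus in the character variety can move with $W$, but it cannot turn around a fixed point. Global consequences are drawn in \S~\ref{section:application}. For instance, a component that contains one point defined over $\overline{\mathbb Q}$ is defined over $\overline{\mathbb Q}$, whatever the field of definition of $W$.

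\subsection{Combination}
We work with Simpson's mixed twistor structures. They provide tensor functors on the category of all local systems, lying over the points $\lambda$ of the twistor line, and these functors preserve Betti numbers for most $\lambda$. We use them twice.
\begin{enumerate}
\item Over $\lambda=-1$, a semisimple local system is sent to its conjugate dual. The jump ideals, which depend holomorphically on the coefficients, therefore also depend anti-holomorphically on them. This gives Theorem~\ref{thm:finite}.
\item At a Hodge point, moving $\lambda$ acts on $\Ohat_\rho$ through its MHS. It carries the ideal attached to $W$ to the ideal attached to another local system of the same rank. The orbit is then finite, hence a point, and this gives Theorem~\ref{thm:hodge}.
\end{enumerate}

Hodge and twistor actions on the pro-algebraic completion of $\pi$ are due to Simpson \cite{Simpson92}, Katzarkov--Pantev--Toën \cite{KPT} and Pridham \cite{Pridham}. Our use of universal extensions follows \cite{DAddezioEsnault,BBT}, and the twistor structure on $\Ohat_\rho$ is in \cite{Simpson97,BBT}. The idea that jump loci respect the quaternionic structure of the moduli space comes from Deligne and Simpson; see \cite{Arapura,Simpson93}. What we add is to fix the point and let the coefficients vary.

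\section{Formulas}
We fix $i,k$ and drop them from the notation. Let $R$ be the completed local ring of $\Hom(\pi,GL_N)$ at $\rho$, with maximal ideal $\mm$, and put $R_n=R/\mm^n$. Let $\rhat:\pi\to GL_N(R)$ be the universal deformation; its matrix entries generate each $R_n$. For an $R$-module $P$, write $V_P$ for the local system $P^N$ with monodromy $\rhat$.

From now on $J(W)$ and $I(W)$ denote the ideals of $R$, that is, those for $GL_N$. For a general $G$ we have $\Ohat_\rho=R/\mathfrak a$, and the two ideals of the introduction are
\begin{equation}
\label{eq:general-G}
(J(W)+\mathfrak a)/\mathfrak a\qquad\text{and}\qquad \sqrt{I(W)+\mathfrak a}\,/\mathfrak a .
\end{equation}

\subsection{Cohomology jump ideals}
See \cite[\S~2]{BudurWang}. Fix a finite CW complex homotopy equivalent to $X$. A local system $L$ of finite free modules over a ring $A$ has a cellular cochain complex $(C^\bullet,d)$. Its jump ideal $\cJ(L)\subset A$ is generated by the minors of size $\rank C^i-k+1$ of $d^{i-1}\oplus d^i$. This commutes with base change, and $J(W)=\cJ(V_R\otimes W)$. Jump ideals are determined by Betti numbers, in the following sense.

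\begin{lemma}
\label{lem:numerical}
Let $A$ be a finite-dimensional local $\CC$-algebra, and let $L,L'$ be local systems of free $A$-modules of the same finite rank. Suppose that $h^j(L\otimes_AP)=h^j(L'\otimes_AP)$ for all $j$ and all finite $A$-modules $P$. Then $\cJ(L)=\cJ(L')$.
\end{lemma}

\begin{proof}
The two complexes have terms of the same ranks. By induction on $j$, the $\CC$-linear maps $d^j\otimes P$ and $d'^j\otimes P$ have the same rank. Let $Q,Q'$ be the cokernels of $d^{i-1}\oplus d^i$ and $d'^{i-1}\oplus d'^i$. Then $\dim Q\otimes_AP=\dim Q'\otimes_AP$. Taking $\CC$-duals, $\dim\Hom_A(Q,P)=\dim\Hom_A(Q',P)$ for all finite $P$. By a theorem of Auslander (see \cite{Bongartz}), two finite modules over a finite-dimensional algebra with this property are isomorphic. Finally, $\cJ(L)$ and $\cJ(L')$ are Fitting ideals of $Q$ and $Q'$ of the same index.
\end{proof}

\subsection{In the character variety}
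Let $q:\Hom(\pi,GL_N)\to\bM$ be the affine quotient by conjugation. The points of $\bM$ are the semisimple local systems of rank $N$, and its functions are generated by traces \cite{Procesi}. The set $\Sigma(W)$ is closed and invariant, so it contains the semisimplification of each of its points. Hence
\[
\Sbar(W):=q(\Sigma(W))=\{S\in\bM\mid h^i(S\otimes W)\geq k\},
\]
and this set is closed, with inverse image \eqref{eq:ss-locus}. Let $O$ be the completed local ring of $\bM$ at $q(\rho)$ and let $\Ibar(W)\subset O$ be the radical ideal of $\Sbar(W)$. Recall that the completed local rings of a reduced variety are reduced. Thus
\begin{equation}
\label{eq:I}
I(W)=\sqrt{\Ibar(W)R}.
\end{equation}

\begin{lemma}
\label{lem:luna}
Suppose that $\rho$ is semisimple. Then $O\to R$ identifies $O$, with its topology, with the closed subalgebra generated by the $\tr\rhat(\gamma)$, $\gamma\in\pi$. Moreover $\Ibar(W)=O\cap\sqrt{J(W)}$.
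\end{lemma}

\begin{proof}
Let $Z\subset\Hom(\pi,GL_N)$ be a closed invariant subscheme through $\rho$. The orbit of $\rho$ is closed, so there is an étale slice $Y\subset Z$ at $\rho$ \cite{Luna}. The completed local ring of $Z/\!/GL_N$ at $q(\rho)$ is the ring of invariants of the stabilizer in $\Ohat_{Y,\rho}$. It therefore injects into $\Ohat_{Z,\rho}$.

For $Z=\Hom(\pi,GL_N)$ this shows that $O\to R$ is injective. By Chevalley's lemma the ideals $O\cap\mm^n$ define the topology of $O$, so $O$ is closed in $R$. For $Z=\Sigma(W)_{\mathrm{red}}$ we get the last formula. If $\rho\notin\Sigma(W)$, both sides of that formula are $O$.
\end{proof}

\subsection{Families of ideals}
Let $A$ be one of the rings $R$, $O$, and let $A_n$ be its quotient by the $n$-th power of the maximal ideal. Let $B$ be a variety. We call $(J_b)_{b\in B}$ an \emph{algebraic family} of ideals of $A$ if $B$ is a finite union of locally closed affine subvarieties $B'$, on each of which $J_b$ is the specialization at $b$ of one ideal of $\cO(B')\otimes A$.

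The case of interest is $B=\Hom(\pi,GL_r)_{\mathrm{red}}$, with its local systems $W_b$. The ideals $J(W_b\otimes W_0)$ form an algebraic family, since they are generated by minors. So do the ideals $\Ibar(W_b)$. Indeed the union of the $\{b\}\times\Sbar(W_b)$ is closed in $B\times\bM$, being the image of a closed invariant set under a quotient map. Restrict it to an irreducible subvariety of $B$ and give it the reduced structure. In characteristic zero its fibers are then reduced over a dense open set, and we conclude by Noetherian induction.

\begin{lemma}
\label{lem:families}
Let $(J_b)$ be an algebraic family. There is a finite partition of $B$ into smooth connected locally closed subvarieties with the following property. On each of them, and for all $n$ at once, the image of $J_b$ in $A_n$ defines a holomorphic map to a Grassmannian of $A_n$.
\end{lemma}

\begin{proof}
By Noetherian induction we may assume that $B$ is affine and irreducible and that the family comes from one ideal. It suffices to find one dense open set with the property. Let $Q_n$ be the quotient of $\cO(B)\otimes A_n$ by this ideal. The algebra $\bigoplus_n\Ker(Q_{n+1}\to Q_n)$ is a quotient of $\cO(B)\otimes\operatorname{gr}A$, so it is finitely generated over $\cO(B)$. By generic freeness it is flat over a dense open set. There all the $Q_n$ are locally free.
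\end{proof}

\section{Mixed twistor structures}

\subsection{Twistor structures and Hodge structures}
See \cite[\S~1]{Simpson97}. A \emph{mixed twistor structure} (MTS) is a vector bundle on $\PP^1$ with a weight filtration whose graded piece of weight $w$ is a sum of copies of $\cO(w)$. They form a Tannakian category $\MTS$, with a fiber functor $H\mapsto H_\lambda$ for each $\lambda\in\PP^1$. The Rees construction $\xi$ is an equivalence from MHS to $\CC^*$-equivariant MTS, and $\xi(H)_\lambda=H$ canonically for $\lambda\in\CC^*$.

Let $\sG$ be the Tannaka group of $\MTS$ at $\lambda=1$. It is connected. Indeed, if $\sG$ acts on an object through a finite group, then the weights of its tensor powers are bounded, so the object is pure of weight zero and hence trivial.

\begin{definition}
A \emph{path to} $\lambda\in\CC^*$ is a tensor isomorphism $g$ from the fiber functor at $1$ to the fiber functor at $\lambda$. For a MHS $H$, we write $[g]$ for the automorphism $H=\xi(H)_1\to\xi(H)_\lambda=H$.
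\end{definition}

The paths to $\lambda$ are the complex points of a $\sG$-torsor, and they exist. Indeed $\MTS$ has countably many simple objects, with finite-dimensional $\Ext^1$ between them. So the ring of functions of the torsor has countable dimension, and the Nullstellensatz applies.

\begin{lemma}
\label{lem:criterion}
Let $I$ be a subspace of a MHS $H$. Let $\Lambda\subset\CC^*$ contain $1$ and have countable complement. If $[g]I$ takes finitely many values as $g$ runs through the paths to points of $\Lambda$, then $I$ is a sub-MHS. Conversely, a sub-MHS is stable under all the $[g]$.
\end{lemma}

\begin{proof}
The orbit of $I$ under the connected group $\sG$ is finite, so $I$ is stable under $\sG$. Thus $I=\mathcal I_1$ for a sub-MTS $\mathcal I\subset\xi(H)$. By naturality $[g]I=\mathcal I_\lambda$ for each path $g$ to $\lambda$. The holomorphic map $\lambda\mapsto\mathcal I_\lambda\subset H$ takes finitely many values on a dense subset of $\CC^*$, so it is constant. This means that $\mathcal I$ is $\CC^*$-equivariant, so $I$ is a sub-MHS. The converse is the naturality of $g$.
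\end{proof}

\subsection{Variations}
See \cite[\S~3]{Simpson97} and \cite[\S~4]{BBT}. A variation of MTS $\cE$ on $X$ is a $\mathcal C^\infty$ family of MTS with an integrable operator $\mathbf D$, which preserves the weights and satisfies the Leibniz rule for $\lambda\partial+\bar\partial$. It has a fiber $x^*\cE\in\MTS$. For $\lambda\in\CC^*$ it has an underlying local system $\cE_\lambda$, whose monodromy on $(x^*\cE)_\lambda$ is holomorphic in $\lambda$.

We require the weight-graded pieces to be polarizable. Up to a twist by $\cO(w)$, such a piece is a harmonic bundle. If $\nabla^u$ is its unitary connection and $\theta$ its Higgs field, then its flat connections are
\begin{equation}
\label{eq:harmonic}
\nabla_\lambda=\nabla^u+\lambda^{-1}\theta+\lambda\theta^*.
\end{equation}
We say that $\cE$ is \emph{nilpotent} if all these Higgs fields are nilpotent.

For $X$ compact, let $\bV$ be the category of these variations. For $X$ quasi-projective, write $X=\overline X\setminus D$ with $\overline X$ smooth projective and $D$ a simple normal crossing divisor. Let $\bV$ then consist of the variations that are admissible along $D$ \cite[Ch.~9]{Mochizuki15} and whose graded pieces are tame and purely imaginary. The last condition means that the residues of $\theta$ have imaginary eigenvalues. We write $H_X$ for the constant variation with fiber $H$.

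The next statement contains all the analytic input of the main theorems.

\begin{theorem}[Corlette, Simpson, Sabbah, Mochizuki]
\label{thm:input}
\leavevmode
\begin{enumerate}
\item[(T1)] The category $\bV$ is Tannakian. The functors $H\mapsto H_X$, $\cE\mapsto x^*\cE$ and $\cE\mapsto\cE_\lambda$ are exact tensor functors.
\item[(T2)] A local system is semisimple if and only if it is of the form $\cS_1$ with $\cS\in\bV$ pure of weight zero.
\item[(T3)] There are functors $\cH^j:\bV\to\MTS$ that commute with tensor products by constant objects. Each $\cE$ has a countable exceptional set $\Xi(\cE)\subset\CC\setminus\RR$, and for $\lambda\in\CC^*\setminus\Xi(\cE)$ there are isomorphisms
\[
\cH^j(\cE)_\lambda\simeq H^j(X,\cE_\lambda),
\]
natural in $\cE$ and compatible with tensor products by constant objects. One has $\Xi(\cE')\subset\Xi(\cE)$ if $\cE'$ is a subquotient of some $H_X\otimes\cE$. The set $\Xi(\cE)$ is empty if $\cE$ is nilpotent or $X$ is compact.
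\item[(T4)] For each $\cE$ there is a morphism $H_X\to\cE$ that is surjective on $\cH^0$, and a monomorphism $\cE\to\cF$ that is zero on $\cH^1$.
\item[(T5)] If $\cE\in\bV$ is nilpotent and $|t|=1$, then its pull-back $t^*\cE$ by the rotation $\lambda\mapsto t\lambda$ belongs to $\bV$.
\end{enumerate}
\end{theorem}

\begin{proof}
We give the references, and explain how (T3) and (T4) follow from them in this form. For (T1) see \cite[\S~3]{Simpson97}, \cite[Ch.~9]{Mochizuki15} and \cite[\S~4]{BBT}. Property (T2) is the theorem of Corlette \cite{Corlette} and Mochizuki \cite[Part~5]{Mochizuki07}. For (T5), a rotation does not affect admissibility and replaces $\theta$ by $t^{-1}\theta$, whose residues are again nilpotent.

\emph{The compact case.} Property (T3) is \cite[\S~4]{Simpson97}. There $\cH^j(\cE)$ is the cohomology sheaf on $\PP^1$ of the complex of forms on $X$ with values in $\cE$. It has weights $\geq w+j$ if $\cE$ has weights $\geq w$. The first half of (T4) is given by the inclusion of the flat sections $\cH^0(\cE)_X\to\cE$.

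For the second half put $H=\cH^1(\cE)$ and $\cK=H^\vee_X\otimes\cE$, and let $\cK'\subset\cK$ be the part of weights $<0$. The identity of $H$ gives a morphism $\cO\to\cH^1(\cK)$. It vanishes in $\cH^1(\cK/\cK')$, which has weights $\geq1$. The kernel of $\cH^1(\cK')\to\cH^1(\cK)$ is a quotient of $\cH^0(\cK/\cK')$, which has weights $\geq0$, so this kernel has no $H^1$ on $\PP^1$. Our morphism thus lifts to a global section of $\cH^1(\cK')$. Represent it on the two standard charts by $\mathbf D$-closed forms $\eta_0,\eta_\infty$, with $\eta_0-\eta_\infty=\mathbf Df$ over $\CC^*$. These data define an extension of $\cO_X$ by $\cK'$. It belongs to $\bV$ because $\cK'$ has negative weights. Tensor it by $H_X$ and push it out along $H_X\otimes\cK'\to\cE$. We get an extension
\begin{equation}
\label{eq:universal-extension}
0\longrightarrow\cE\longrightarrow\cF\longrightarrow\cH^1(\cE)_X\longrightarrow0
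\end{equation}
whose connecting map is the identity of $\cH^1(\cE)$. So $\cE\to\cF$ is zero on $\cH^1$.

\emph{The quasi-projective case.} Up to the usual shifts, $\bV$ is the category of smooth objects among the tame purely imaginary algebraic mixed twistor $\mathscr D$-modules, and the $\cH^j$ are the direct images to a point. Direct image is right adjoint to inverse image on the derived categories; see \cite[Ch.~11 and 14]{Mochizuki15} and \cite[\S~4]{BBT}. Since $\Ext^2$ vanishes in $\MTS$, the direct image of $\cE$ is the sum of its cohomology objects. The counit of the adjunction then gives $\cH^0(\cE)_X\to\cE$ and the extension \eqref{eq:universal-extension}. This is (T4).

By strictness of direct images, $\cH^j(\cE)_\lambda$ is the de Rham cohomology of the specialization at $\lambda$ of the prolongation $\cE[*D]$. By its construction \cite[\S~5.3]{Mochizuki15}, this prolongation is induced from a logarithmic lattice. Its de Rham complex is thus quasi-isomorphic to the logarithmic de Rham complex of an extension of the flat bundle $\cE_\lambda$, whose residues have the eigenvalues
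\begin{equation}
\label{eq:KMS}
\lambda^{-1}\alpha-a-\lambda\bar\alpha,\qquad -1<a+2\operatorname{Re}(\lambda\bar\alpha)\leq0.
\end{equation}
Here $(a,\alpha)$ runs through the KMS spectrum of the graded pieces: $a\in\RR$ is a parabolic weight and $\alpha$ is an eigenvalue of a residue of $\theta$. This complex computes $H^\bullet(X,\cE_\lambda)$ if no eigenvalue is a positive integer \cite[II.3]{Deligne}. For $\alpha=0$ the eigenvalue lies in $[0,1)$.

So define $\Xi(\cE)$ as the set of $\lambda$ such that $\lambda^{-1}\alpha-a-\lambda\bar\alpha$ is an integer for some $(a,\alpha)$ in the spectrum with $\alpha\neq0$. It is countable. It contains no real $\lambda$, since the imaginary part is then $(\lambda+\lambda^{-1})\operatorname{Im}\alpha\neq0$. Its other properties follow from the definition.
\end{proof}

\begin{definition}
\label{def:admissible}
A graded-polarizable complex VMHS $V$ has a Rees variation $\xi(V)$, which is nilpotent and has $\xi(V)_\lambda=V$ for all $\lambda\in\CC^*$. We call $V$ \emph{admissible} if $\xi(V)\in\bV$.
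\end{definition}

This holds for the variations that are admissible in the usual sense \cite[\S~13.5]{Mochizuki15}. It also holds for all polarizable complex variations of Hodge structure, whose harmonic bundles are tame with nilpotent residues.

\subsection{Tannakian point of view}
Let $\Gamma$ be the Tannaka group of $\bV$ for the fiber functor $(x^*\cE)_1$. We identify objects of $\bV$ with representations of $\Gamma$. The functors $H\mapsto H_X$ and $x^*$ give a decomposition $\Gamma=\Pi\rtimes\sG$.

A path $g$ to $\lambda$ identifies $(x^*\cE)_1$ with $(x^*\cE)_\lambda$, on which $\pi$ acts by monodromy. This action respects morphisms and tensor products, and is trivial on constant objects. It therefore defines a homomorphism
\[
\mu_g:\pi\longrightarrow\Pi(\CC).
\]
For a representation $U$ of $\Pi$, let $U_g$ be the local system obtained through $\mu_g$. Thus $(\cE|_\Pi)_g\simeq\cE_\lambda$. We write $e$ for the identity path.

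Since $\Pi$ is closed in $\Gamma$, every finite-dimensional $U$ is a subquotient of some $\cE|_\Pi$. We say that $\lambda$ is \emph{good} for $U$ if one can choose $\cE$ with $\lambda\notin\Xi(\cE)$. The values $\pm1$ are always good, and only countably many values are not. A value that is good for $U$ is good for all subquotients of the $U^{\oplus m}$.

\begin{lemma}
\label{lem:betti}
Let $U$ be a finite-dimensional representation of $\Pi$, and let $\widetilde U$ be the induced representation of $\Gamma$. If $g$ is a path to a value $\lambda$ that is good for $U$, then $h^j(U_g)=h^j(U_e)$ for all $j$. Moreover, the evaluation map $\widetilde U\to U$ induces surjections $H^j(X,\widetilde U_e)\to H^j(X,U_e)$.
\end{lemma}

\begin{proof}
Recall that $\widetilde U$ is the space of $\Pi$-equivariant regular maps $\Gamma\to U$, on which $\Gamma$ acts by right translations. It is an ind-object of $\bV$, and a module over the constant algebra $A=\cO(\sG)$. Restriction to $\sG\subset\Gamma$ gives $\widetilde U\simeq A\otimes U$ as an $A$-module. So induction is exact and $\widetilde U$ is free over $A$. The group $\Pi$ acts $A$-linearly, and evaluation at the identity gives $\widetilde U\otimes_A\CC=U$.

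Choose $\cE$ as in the definition of a good value. Then $\widetilde U$ is a subquotient of the representation induced from $\cE|_\Pi$, which is $A\otimes\cE$. Hence (T3) applies at $\lambda$ to all the finite-dimensional subobjects of $\widetilde U$. Passing to the direct limit and composing with $g$, we get isomorphisms
\[
M^j:=\cH^j(\widetilde U)_1\ \simeq\ H^j(X,\widetilde U_g).
\]
They are $A$-linear, because $g$ and the isomorphisms of (T3) are natural and compatible with tensor products by constant objects.

Now $M^j$ does not depend on $g$. It is an $\cO(\sG)$-module with a compatible action of $\sG$, so it is free by the fundamental theorem on Hopf modules \cite[Theorem~4.1.1]{Sweedler}. The cellular complex of $\widetilde U_g$ is therefore a bounded complex of free $A$-modules with free cohomology. Such a complex is split, so its cohomology commutes with base change. We obtain $H^j(X,U_g)=M^j\otimes_A\CC$. This applies in particular to $g=e$, and both assertions follow.
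\end{proof}

\begin{lemma}
\label{lem:completion}
The functor $U\mapsto U_e$ is an equivalence between the finite-dimensional representations of $\Pi$ and the local systems on $X$.
\end{lemma}

\begin{proof}
Let $\pi$ act through $\mu_e$. By Lemma~\ref{lem:betti}, a $\pi$-invariant vector of $U$ lifts to a $\pi$-invariant vector of some $\cE\subset\widetilde U$. By (T3) and (T4) this lift comes from a constant object, so it is fixed by $\Pi$. Hence $U^\pi=U^\Pi$. Applied to $\Hom(U,U')$, this shows that the functor is fully faithful.

In the same way, a class in $H^1(X,U_e)$ lifts to $H^1(X,\cE_1)$ for some $\cE\subset\widetilde U$. By (T4) the lift vanishes in some $\cF\supset\cE$. It is thus represented by a cocycle $\gamma\mapsto\gamma v-v$, where $v\in\cF$ is $\pi$-invariant modulo $\cE$. Then $v$ is $\Pi$-invariant modulo $\cE$, so the same formula defines an algebraic cocycle $\Pi\to\cE\to U$. Applied to $\Hom(U,U')$, this shows that the essential image is closed under extensions. By (T2) it contains the simple local systems, so it contains all local systems.
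\end{proof}

Thus $\mu_e$ identifies $\Pi$ with the pro-algebraic completion of $\pi$. In particular $\pi$ is Zariski dense in $\Pi$, and each homomorphism from $\pi$ to a linear algebraic group extends uniquely to $\Pi$. We denote the extension by the same letter. Each path $g$ to $\lambda$ now gives an exact tensor functor on local systems,
\[
T_g:U_e\longmapsto U_g,
\]
and $T_g\cE_1\simeq\cE_\lambda$. We will use three of its properties:
\begin{align}
h^j(T_gW)&=h^j(W)&&\text{if $\lambda$ is good for $W$,}\label{eq:T-betti}\\
T_gW_0&\simeq W_0&&\text{if $W_0$ is an admissible VMHS,}\label{eq:T-hodge}\\
T_gS&\simeq S^\dagger:=\overline S^{\,\vee}&&\text{if $S$ is semisimple and $\lambda=-1$.}\label{eq:T-dagger}
\end{align}
The last one follows from (T2) and \eqref{eq:harmonic}: the form $\theta+\theta^*$ is self-adjoint, so the harmonic metric is a flat sesquilinear pairing between $\nabla_1$ and $\nabla_{-1}$.

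\section{Geometry}

\subsection{Representations}
Each $GL_N(R_n)$ is a linear algebraic group over $\CC$, so $\rhat$ extends to $\Pi$. Let $g$ be a path to $\lambda$, let $u\in GL_N(\CC)$, and put $\rho'=u(\rho\circ\mu_g)u^{-1}$. We mark with a prime the objects attached to $\rho'$. There is a unique local homomorphism $\phi:R'\to R$ such that
\begin{equation}
\label{eq:phi}
\phi(\rhat\,'(\gamma))=u\,\rhat(\mu_g\gamma)\,u^{-1},\qquad\gamma\in\pi.
\end{equation}

\begin{lemma}
\label{lem:phi}
\leavevmode
\begin{enumerate}
\item If $\lambda$ is good for all the $V_{R_n}\otimes W$, then $J(W)=\phi(J'(T_gW))\,R$.
\item If $\lambda$ is good for $V_\rho^\vee\otimes V_{R_2}$, then $\phi$ is surjective.
\item There is a local homomorphism $\overline\phi:O'\to O$, compatible with $\phi$, that depends only on $g$ and $q(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $L=V_{R_n}\otimes W$. For a finite $R_n$-module $P$, the local system $L\otimes_{R_n}P$ is a quotient of some $L^{\oplus m}$, and $T_g$ sends it to $(T_gL)\otimes_{R_n}P$. By \eqref{eq:T-betti} and Lemma~\ref{lem:numerical} we get $\cJ(L)=\cJ(T_gL)$. By \eqref{eq:phi}, $T_gL$ is the base change of $V'_{R'}\otimes T_gW$ along $R'\to R_n$. So the two ideals agree modulo $\mm^n$ for all $n$, and they are equal.

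(2) If $\lambda$ is good for $U$, then every vector of $U$ fixed by $\mu_g(\pi)$ is fixed by $\Pi$, since the two spaces of invariants have the same dimension. Suppose that $\phi$ is not surjective. Then it is not surjective on cotangent spaces, so there is a quotient $R\to\CC[\epsilon]/(\epsilon^2)=:P$ in which the image of $\phi$ is $\CC$. The linear map $V_\rho\to V_P$, $v\mapsto v\otimes1$, then commutes with $\mu_g(\pi)$. It is a vector of $V_\rho^\vee\otimes V_P$, for which $\lambda$ is good, so it commutes with $\Pi$. Hence all the entries of $\rhat$ map to $\CC\subset P$. This is impossible, since they generate $P$.

(3) Let $\rho_0$ be a semisimplification of $\rho$, with ring $R^0\supset O$ and map $\phi_0$. The traces of $\rho$ and $\rho_0$ agree on $\Pi$, so $q(\rho')=q(\rho_0')$. By density, $\tr\rhat_0(\delta)$ lies in the image of $O$ in $R^0_m$, for all $\delta\in\Pi$ and all $m$. So it lies in $O$, by Lemma~\ref{lem:luna}. Hence $\phi_0$ maps $O'$ into $O$, and this defines $\overline\phi$.

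By the same lemma, $O\to R_n$ factors through the image of $O$ in some $R^0_m$. It sends $\tr\rhat_0(\delta)$ to $\tr\rhat(\delta)$ for $\delta\in\pi$, hence by density for all $\delta\in\Pi$. So the two maps $O'\to R$ obtained from $\phi$ and $\overline\phi$ agree on traces, and they are equal.
\end{proof}

\subsection{With mixed Hodge structure}
\label{section:with-MHS}
A MHS on $R$ is a system of MHS on the $R_n$, compatible with the products and the transition maps. A closed subspace of $R$ is a sub-MHS if its image in each $R_n$ is one. Every path $g$ then gives an algebra automorphism $[g]$ of $R$, and Lemma~\ref{lem:criterion} holds for closed subspaces of $R$.

\begin{theorem}
\label{thm:MHS}
Suppose that $V_\rho$ underlies an admissible VMHS. Then $R$ has a MHS with the following properties.
\begin{enumerate}
\item Let $g$ be a path, and let $u$ be $[g]$ acting on $V_{\rho,x}=\CC^N$. Then $\rho'=\rho$, and the map $\phi$ of \eqref{eq:phi} is $[g]^{-1}$ acting on $R$.
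\item If $\mathfrak g$ is a sub-MHS of $\End(V_{\rho,x})$, then $\mathfrak a$ is a sub-MHS. So $\Ohat_\rho=R/\mathfrak a$ has a MHS.
\item Consider any MHS on $R$ for which each $V_{R_n}$ is an $R_n$-module in admissible VMHS, reducing to $V_\rho$, with fiber $V_{\rho,x}\otimes R_n$ at $x$. Then it is equal to this one.
\end{enumerate}
\end{theorem}

By (3), this is the framed structure of \cite{BBT} whenever the latter is defined.

\begin{proof}
\emph{Step 1: a twistor structure.} Put $\cE=\xi(V_\rho)$. For $g\in\sG$ and $\delta\in\Pi$ we have $\rho(g\delta g^{-1})=[g]\rho(\delta)[g]^{-1}$. So there is a unique local endomorphism $\alpha_g$ of $R_n$ such that
\begin{equation}
\label{eq:action}
\rhat(g\delta g^{-1})=[g]\,\alpha_g(\rhat(\delta))\,[g]^{-1}
\end{equation}
for $\delta\in\pi$. By density this holds for all $\delta\in\Pi$. The formula shows that $\alpha$ is an algebraic action of $\sG$, and that $\CC^N\otimes R_n$ is a representation of $\Pi\rtimes\sG$. We get an augmented algebra $\cR_n$ in $\MTS$ and an $\cR_n$-module $\cU_n$ in $\bV$, with $(\cR_n)_1=R_n$ and $(\cU_n)_1=V_{R_n}$. The module $\cU_n$ reduces to $\cE$, and $x^*\cU_n=x^*\cE\otimes\cR_n$. It is nilpotent, being an iterated extension of objects $H_X\otimes\cE$.

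This pair is universal. Let $(\mathcal A,\cU)$ be another augmented algebra and module, reducing to $\cE$, with $x^*\cU=x^*\cE\otimes\mathcal A$, and such that the $n$-th power of the augmentation ideal is zero. Its monodromy satisfies the analogue of \eqref{eq:action}, so the classifying map $R_n\to\mathcal A_1$ is $\sG$-equivariant. It therefore comes from a morphism $\cR_n\to\mathcal A$, along which $\cU_n$ induces $\cU$.

\emph{Step 2: a trivialization over $\CC^*$.} For $\lambda\in\CC^*$, the local system $(\cU_n)_\lambda$ is a framed deformation of $\cE_\lambda=V_\rho$. It is classified by a homomorphism $\psi_\lambda:R_n\to(\cR_n)_\lambda$. This is holomorphic in $\lambda$, because the monodromy is. Let $g$ be a path to $\lambda$, and let $u$ be as in (1). The definition of $\mu_g$, applied to $\cE$ and $\cU_n$, gives
\begin{equation}
\label{eq:psi}
\rho'=\rho\qquad\text{and}\qquad\psi_\lambda=g\circ\phi\quad\text{on }R_n.
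\end{equation}
As $\cE^\vee\otimes\cU_2$ is nilpotent, Lemma~\ref{lem:phi}(2) applies for all $\lambda$. So $\phi$ is bijective on $R_n$, and $\psi$ is a holomorphic trivialization of $\cR_n$ over $\CC^*$.

\emph{Step 3: equivariance.} Let $|t|=1$. We have $t^*\cE=\cE$, and $t^*\cU_n\in\bV$ by (T5). Universality gives a morphism of MTS $\cR_n\to t^*\cR_n$, whose fiber at $\lambda\in\CC^*$ is $\psi_{t\lambda}\psi_\lambda^{-1}$. In other words, the rotations $(v,\lambda)\mapsto(v,t\lambda)$ of $R_n\times\CC^*$ extend to $\cR_n$ and preserve its weight filtration. This filtration is thus constant in the trivialization.

By Cauchy's formula, the extended action of the circle is continuous near $0$ and $\infty$. Averaging gives local frames of eigensections at these two points. In the trivialization an eigensection has the form $\lambda^mv$, with $m\in\mathbb Z$ and $v\in R_n$. Hence $\cR_n$ is $\CC^*$-equivariant, that is, $\cR_n=\xi(R_n)$ for a MHS on $R_n$. The products and the transition maps are constant in the trivialization, so they are morphisms of MHS. Now (1) is \eqref{eq:psi}.

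\emph{Step 4: the last two properties.} Put $A=R/(\mathfrak a+\mm^n)$. By density $\rhat(\Pi)\subset G(A)$, so $\rhat(\delta)\rho(\delta)^{-1}\in\exp(\mathfrak g\otimes\mm A)$ for all $\delta\in\Pi$. If $\mathfrak g$ is a sub-MHS then $u$ normalizes it. Taking $\delta=\mu_g\gamma$ and conjugating by $u$, we find that $\phi(\rhat(\gamma))\in G(A)$. Thus $\phi(\mathfrak a)\subset\mathfrak a$, with equality by counting dimensions in each $R_n$. Lemma~\ref{lem:criterion} gives (2).

For (3), apply $\xi$ to the given structures. Universality gives a morphism $\cR_n\to\xi(R_n)$, which is the identity in the trivializations over $\CC^*$. So the identity of $R_n$ is a morphism between the two MHS, and they are equal.
\end{proof}

\section{Proof of the main theorems}
\label{section:proof}

\subsection{Finiteness}
Here $\rho$ is arbitrary. Fix a path $c$ to $-1$, and recall that $-1$ is good for every local system. For a representation $b$, put $b^\dagger(\gamma)={}^t\overline{b(\gamma)}^{\,-1}$. This is an anti-holomorphic involution of $B=\Hom(\pi,GL_r)_{\mathrm{red}}$, and a homeomorphism for the Zariski topology.

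\begin{lemma}
\label{lem:finite-J}
Let $W_0$ be any local system. The ideal $J(S\otimes W_0)$ takes finitely many values for $S$ semisimple of rank $r$.
\end{lemma}

\begin{proof}
Take $g=c$ and $u=1$ in \eqref{eq:phi}. Consider the two algebraic families of ideals of $R$
\[
J_b=J(W_b\otimes W_0),\qquad K_b=\phi\big(J'(W_b\otimes T_cW_0)\big)R,\qquad b\in B.
\]
The map $\phi$ does not depend on $b$. By Lemma~\ref{lem:phi}(1) and \eqref{eq:T-dagger},
\[
J_b=K_{b^\dagger}\qquad\text{for $b$ semisimple.}
\]
The semisimple points form a constructible subset of $B$, being the conjugates of block sums of irreducible representations. Apply Lemma~\ref{lem:families} to both families. We can partition this subset into finitely many smooth connected subvarieties $B'$, such that $B'$ lies in one stratum for $(J_b)$ and $B'^\dagger$ lies in one stratum for $(K_b)$.

On $B'$, the image of $J_b$ in $R_n$ is both a holomorphic and an anti-holomorphic function of $b$. It is therefore constant. This holds for all $n$, so $J_b$ is constant on $B'$.
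\end{proof}

For a non-semisimple $W$ we have no formula for $T_cW$. Instead we apply \eqref{eq:T-dagger} to the points of the character variety.

\begin{lemma}
\label{lem:real}
There is an antilinear ring automorphism $\sigma$ of $O$ such that $\sigma(\Ibar(W))=\Ibar(W)$ for every local system $W$.
\end{lemma}

\begin{proof}
The statement depends only on $q(\rho)$, so we take $\rho$ semisimple. By \eqref{eq:T-dagger} we can choose $u$ so that $\rho'=\rho^\dagger$ for the path $c$. Pull-back by $\dagger$, followed by complex conjugation, is an antilinear isomorphism $\kappa:R\to R'$, and it maps $O$ onto $O'$. Put $\sigma=\phi\circ\kappa$.

By Lemma~\ref{lem:phi}(2), $\sigma$ is surjective. So it is bijective on each $R_n$, and on $R$. By Lemma~\ref{lem:phi}(3) it maps $O$ into $O$. Counting dimensions in each $R_n$, and using that $O$ is closed, we get $\sigma(O)=O$. Thus $\phi$ is an isomorphism with $\phi(O')=O$. Lemmas~\ref{lem:phi}(1) and~\ref{lem:luna} now give
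\[
\Ibar(W)=\phi\big(\Ibar{}'(T_cW)\big).
\]

On the other hand, $h^i(S\otimes W)=h^i(S^\dagger\otimes T_cW)$ for all $S\in\bM$, by \eqref{eq:T-betti} and \eqref{eq:T-dagger}. So $\Sbar(T_cW)=\Sbar(W)^\dagger$ as sets. The ideals being radical, it follows that $\Ibar{}'(T_cW)=\kappa(\Ibar(W))$. The two formulas together prove the lemma.
\end{proof}

\begin{lemma}
\label{lem:finite-I}
The ideal $\Ibar(W)\subset O$ takes finitely many values for $W$ of rank $r$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:families} to the family $\Ibar(W_b)$. On each stratum, and for each $n$, we get a holomorphic map $f$ to a Grassmannian of $O_n$. The map $\sigma$ acts anti-holomorphically on this Grassmannian, and $f=\sigma\circ f$ by Lemma~\ref{lem:real}. So $f$ is constant.
\end{proof}

Theorem~\ref{thm:finite} follows from Lemmas~\ref{lem:finite-J} and~\ref{lem:finite-I}, together with \eqref{eq:general-G} and \eqref{eq:I}.

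\subsection{The Hodge property}
Now suppose that $V_\rho$ underlies an admissible VMHS. For a local system $W$, let $\Lambda(W)$ be the set of values that are good for all the $V_{R_n}\otimes W$. It contains $1$ and has countable complement in $\CC^*$. Lemma~\ref{lem:phi}(1) and Theorem~\ref{thm:MHS}(1) give
\begin{equation}
\label{eq:key}
[g]\,J(W)=J(T_gW)\qquad\text{for each path $g$ to a point of $\Lambda(W)$.}
\end{equation}

\begin{lemma}
\label{lem:hodge-J}
If $S$ is semisimple and $W_0$ is an admissible VMHS, then $J(S\otimes W_0)$ is a sub-MHS of $R$.
\end{lemma}

\begin{proof}
Apply (T2) to each simple summand of $S$, and let $\cS$ be the sum of the resulting variations. Irreducibility is a Zariski open condition and the monodromy is holomorphic in $\lambda$. So $\cS_\lambda$ is semisimple outside a discrete subset of $\CC^*\setminus\{1\}$. Remove this subset from $\Lambda(S\otimes W_0)$. For a path $g$ to a remaining value $\lambda$, formulas \eqref{eq:key} and \eqref{eq:T-hodge} give
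\[
[g]\,J(S\otimes W_0)=J(\cS_\lambda\otimes W_0).
\]
The right-hand side takes finitely many values by Lemma~\ref{lem:finite-J}. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}
\label{lem:hodge-I}
For every local system $W$, the ideal $I(W)$ is a sub-MHS of $R$.
\end{lemma}

\begin{proof}
Suppose first that $\rho$ is semisimple. By Lemma~\ref{lem:phi}(3), $[g]^{-1}$ maps $O\subset R$ into itself, hence onto itself as in Lemma~\ref{lem:real}. Its restriction to $O$ is $\overline\phi$. By \eqref{eq:key} and Lemma~\ref{lem:luna}, we have $[g]\Ibar(W)=\Ibar(T_gW)$ for the paths to points of $\Lambda(W)$. This takes finitely many values by Lemma~\ref{lem:finite-I}. So $\Ibar(W)$ is a sub-MHS of $R$ by Lemma~\ref{lem:criterion}. In particular $\overline\phi(\Ibar(W))=\Ibar(W)$ for \emph{all} paths $g$.

In general, the weight-graded variation of $V_\rho$ is admissible, and it is semisimple by (T2). It defines the same point of $\bM$ as $\rho$, hence the same maps $\overline\phi$. So we still have $\overline\phi(\Ibar(W))=\Ibar(W)$. Since $\overline\phi$ is compatible with $\phi=[g]^{-1}$, the ideal $I(W)=\sqrt{\Ibar(W)R}$ is stable under all the $[g]$. It is a sub-MHS by Lemma~\ref{lem:criterion}.
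\end{proof}

At a Hodge point $\mathfrak a$ is also stable under all the $[g]$, by Theorem~\ref{thm:MHS}(2). The same is then true of $J(S\otimes W_0)+\mathfrak a$ and of $\sqrt{I(W)+\mathfrak a}$. In view of \eqref{eq:general-G}, this completes the proof of Theorem~\ref{thm:hodge}.

\subsection{Sharpness}
\label{section:examples}
Let $X$ be an elliptic curve, let $G=GL_N$, and let $\rho$ be trivial of type $(0,0)$. The tangent space $(\mm/\mm^2)^\vee$ is $H^1(X,\CC)\otimes\mathfrak{gl}_N$ with its usual Hodge structure. For $0\neq\eta\in H^1(X,\CC)$, let $W_\eta$ be $\CC[\epsilon]/(\epsilon^2)$, with $\gamma\in\pi$ acting by $1+\eta(\gamma)\epsilon$. We choose $\eta$ outside $H^{1,0}\cup H^{0,1}$.

\begin{example}
Take $N=1$. Let $\gamma_1,\gamma_2$ be a basis of $\pi$, and put $t_j=\rhat(\gamma_j)$ and $\eta_j=\eta(\gamma_j)$. The matrix of $d^0$ for $V_R\otimes W_\eta$ has the four rows $(t_j-1,\,0)$ and $(t_j\eta_j,\,t_j-1)$, $j=1,2$. Its minors of size two give
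\[
J_1^0(W_\eta)=\mm^2+\big(\eta_2(t_1-1)-\eta_1(t_2-1)\big).
\]
The tangent space of this subscheme is the line $\CC\eta$, which is not a sub-Hodge structure. So $J_1^0(W_\eta)$ is not a sub-MHS.
\end{example}

\begin{example}
Take $N=2$. The module $W_\eta$ is self-dual and cyclic over $\CC[\pi]$. Hence $H^0(X,V\otimes W_\eta)$ is the space of vectors of $V$ killed by the annihilator of $W_\eta$. For $V$ of rank two, it has dimension two exactly when the monodromy is $\gamma\mapsto1+\eta(\gamma)\nu$ with $\nu^2=0$. So the reduced locus $\Sigma_2^0(W_\eta)$ is a copy of the nilpotent cone, with tangent space $\CC\eta\otimes\mathfrak{sl}_2$ at $\rho$. The radical of $J_2^0(W_\eta)$ is therefore not a sub-MHS.
\end{example}

In both examples the ideal takes infinitely many values as $\eta$ varies. So the restrictions in Theorem~\ref{thm:finite} are needed as well.

\section{Application to the global structure}
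\label{section:application}
Here $G=GL_N$. A \emph{jump component of level $r$} is an irreducible component of $\Sbar{}_k^i(W)\subset\bM$, for some $i$, $k$ and some local system $W$ of rank $r$.

\begin{corollary}
\label{cor:components}
Only finitely many jump components of level $r$ pass through a given point of $\bM$. If the point is defined over an algebraically closed field $K\subset\CC$, then so are all these components.
\end{corollary}

\begin{proof}
For fixed $r$, only finitely many pairs $(i,k)$ give a locus other than $\emptyset$ and $\bM$. The ideal $\Ibar(W)\subset O$ determines the components of $\Sbar(W)$ through the point. So the first assertion follows from Lemma~\ref{lem:finite-I}.

The group $\operatorname{Aut}(\CC/K)$ acts on the coefficients of all representations of $\pi$ and preserves Betti numbers. It therefore permutes this finite set of components. A subvariety with a finite orbit under this group is defined over $K$.
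\end{proof}

When $X$ is projective, the circle acts on $\bM$ by homeomorphisms, by rescaling the Higgs field \cite{SimpsonModuli}. In the notation of (T2), $t$ sends $\cS_1$ to $\cS_t$.

\begin{corollary}
Let $X$ be projective. A jump component that contains one polarizable complex variation of Hodge structure is stable under the circle action.
\end{corollary}

\begin{proof}
Let $Z$ be a component of $\Sbar(W)$ containing such a variation $V$, and let $g$ be a path to $t$. All values are good since $X$ is compact, so $t\cdot\Sbar(W)=\Sbar(T_gW)$ by \eqref{eq:T-betti}. A homeomorphism between complex varieties preserves irreducible components \cite[Lemma~A.8]{GauLipman}. So $t\cdot Z$ is a jump component of level $\rank W$ through the fixed point $V$. By Corollary~\ref{cor:components} the stabilizer of $Z$ has finite index in the circle. The circle is divisible, so the stabilizer is the whole circle.
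\end{proof}

Finally we return to rank one. As recalled in the introduction, the sub-torus property is known. Here it follows directly from rigidity, together with a statement on the scheme structure.

\begin{corollary}
Let $N=1$. Every jump component is a translate of a sub-torus whose ideal at the origin is a sub-MHS, and finitely many sub-tori occur in each level. If $W$ is semisimple, then the ideals of the scheme $\Sigma_k^i(W)$ at all of its points, translated to the origin, form a finite set of sub-MHS of $\Ohat_1$.
\end{corollary}

\begin{proof}
For a character $\chi$ we have $\chi^{-1}\Sigma_k^i(W)=\Sigma_k^i(V_\chi\otimes W)$ as schemes. The last assertion follows from part (1) of Theorems~\ref{thm:hodge} and~\ref{thm:finite}.

Let $Z$ be a jump component of level $r$, with stabilizer $T$ in the group $\bM$. The translates $\chi^{-1}Z$, for $\chi\in Z$, are jump components of level $r$ through the origin. They are finite in number, so $Z$ is a finite union of cosets of $T$. As $Z$ is irreducible, it is a single coset and $T$ is a sub-torus. Since $T$ is a jump component through the origin, there are finitely many possibilities for it.

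The ideal of $T$ in $\Ohat_1$ is a minimal prime of some $I_k^i(V_\chi\otimes W)$. By Theorem~\ref{thm:hodge} the automorphisms $[g]$ permute these finitely many primes, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\end{document}
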